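\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Maximizing the number of $q$-colorings when $q$ may grow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{inequality}[theorem]{Inequality}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\obj}{\text{\sc obj}}
\newcommand{\opt}{\text{\sc opt}}
\newcommand{\vc}{\text{\sc v}}
\newcommand{\ec}{\text{\sc e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\,}

\begin{document}
\maketitle

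\begin{abstract}
Linial and Wilf asked which graphs with $n$ vertices and $m$ edges have the most proper $q$-colorings. For fixed $q$, Loh, Pikhurko, and Sudakov reduced the asymptotic form of this question to a finite optimization problem. For enormous $q$, it contains the problem of minimizing the number of triangles. Little was known between these extremes.

We give exact results that are uniform in $q$, at all edge densities bounded away from $1$ and from the Tur\'an densities. We show that a complete multipartite graph with one small part and all other parts as equal as possible is the unique extremal graph of its order and size whenever $C\sqrt{n\log n}\le q=O(n)$. For complete bipartite graphs, $C\le q=O(n)$ suffices. For general $m$ and all $q\ge C$, we show that a complete multipartite graph is optimal up to a constant factor. If also $q=O(n)$, then every extremal graph is within $O(n)$ edges of such a graph. The proofs rest on an explicit upper bound that holds for all $n$, $m$, and $q$, and has Razborov's triangle density theorem as a limiting case.
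\end{abstract}

\section{Introduction}

Let $P_G(q)$ be the number of proper colorings of a graph $G$ with colors from $\{1,\dots,q\}$. Birkhoff \cite{Bir} introduced this function, the \emph{chromatic polynomial}, in 1912. In the 1980s, questions in computational complexity led Linial \cite{Lin} and Wilf \cite{Wil} to ask for the maximum $f(n,m,q)$ of $P_G(q)$ over all graphs with $n$ vertices and $m$ edges. We call the graphs attaining it \emph{extremal}.

Most work on this problem keeps $q$ fixed. Lazebnik \cite{Laz89} settled the case $q=2$. Loh, Pikhurko, and Sudakov \cite{LPS} used the Regularity Lemma to reduce the asymptotic problem to a program in $2^q-1$ variables. They found the extremal graphs for large $m$ up to about $n^2/(q\log q)$, and up to $n^2/4$ when $q=3$. Ma and Naves \cite{MN} proved that every solution of this program describes a complete multipartite graph, possibly with extra vertices joined to all but two parts. The Tur\'an graph $T_r(n)$ is extremal for large $n$ if $q=r+1$ \cite{LPS}, if $r$ divides $q$ \cite{Nor}, or if $r=2$ and $q$ is odd \cite{Fue}, but it is not always extremal \cite{MN}. See \cite{Laz19} for a survey.

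At the other extreme, a graph with $T$ triangles has
\begin{equation}\label{eq:whitney}
P_G(q)=q^n-mq^{n-1}+\left(\tbinom m2-T\right)q^{n-2}-\cdots .
\end{equation}
So when $q$ is very large in terms of $n$, extremal graphs minimize the number of triangles. Tur\'an graphs are extremal for $q=\Omega(n^6)$ \cite{Laz91}. For general $m$, the triangle problem is already hard. Razborov \cite{Raz} solved it asymptotically, confirming the prediction of Lov\'asz and Simonovits \cite{LS}; see \cite{LiuPS,LSproof} for exact results.

Neither approach reaches intermediate values such as $q=n$. The Regularity Lemma needs $n$ to be huge in terms of $q$, and no bounded number of terms of \eqref{eq:whitney} approximates $P_G(n)$. In this paper we develop a method that treats all large $q$ together. To state the results, define the \emph{density} of a graph to be $\gamma=2m/n^2$.

\begin{definition}\label{def:beta}
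For $0<\gamma<1$, let $k\ge2$ satisfy $1-\frac1{k-1}<\gamma\le1-\frac1k$. Put
\[
a=\frac1k\left(1+\sqrt{1-\frac{k\gamma}{k-1}}\right),\qquad b=1-(k-1)a,\qquad \beta(\gamma)=(a,\dots,a,b)\in\mathbb R^k .
\]
Thus $a\ge b>0$ and $1-\sum\beta_i^2=\gamma$. A complete multipartite graph is \textbf{semi-balanced} if, apart from one smallest part, its part sizes differ by at most one.
\end{definition}

In the next two theorems, fix $k\ge2$, a closed interval $I\subset\big(1-\frac1{k-1},1-\frac1k\big)$, and any $L\ge1$. The constant $C$ depends only on these.

\begin{theorem}\label{thm:exact}
Let $C\sqrt{n\log n}\le q\le Ln$. Then every semi-balanced complete $k$-partite graph with $n$ vertices and density in $I$ has strictly more $q$-colorings than every other graph of the same order and size. For $k=2$, this holds whenever $C\le q\le Ln$.
\end{theorem}

For the values of $m$ in between, we determine the maximum up to a constant factor. With $k,a,b$ as in Definition \ref{def:beta}, let
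\[
U(n,m,q)=\min_{s,t>0}\ \Big(\frac ne\Big)^n\Big(\frac as\Big)^{(k-1)an}\Big(\frac bt\Big)^{bn}\big((k-1)(e^s-1)+e^t\big)^q .
\]

\begin{theorem}\label{thm:general}
Let $n\ge C$, $q\ge C$, and $2m/n^2\in I$.
\begin{description}
\item[(i)] Some complete $k$-partite graph with $n$ vertices and at least $m$ edges has at least $f(n,m,q)/C$ proper $q$-colorings.
\item[(ii)] If $q\le Ln$, then every extremal graph can be made complete $k$-partite by adding and deleting at most $Cn$ edges. The part sizes are $(\beta_i+o(1))n$, where $o(1)\to0$ as $q\to\infty$.
\item[(iii)] If $q\ge C\sqrt{n\log n}$, then $f(n,m,q)$ is within a factor $C$ of $(1+n/q)^{-(k-1)/2}\,U(n,m,q)$.
\end{description}
\end{theorem}

\head{Remark.} Parts (i) and (iii) put no upper bound on $q$. Some upper bound is needed in (ii) and in Theorem \ref{thm:exact}; see Section \ref{sec:concl}. The lower bound on $q$ must depend on $I$, by the result of \cite{LPS} for small densities. The order $n$ in (ii) is best possible, since the sizes of complete bipartite graphs with $n$ vertices and density in $I$ are $\Theta(n)$ apart.

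\medskip
The starting point for both theorems is an inequality with no restriction on the parameters. Letting $q\to\infty$ in it gives Razborov's theorem, which our proof does not use.

\begin{theorem}\label{thm:bound}
Every graph with $n$ vertices and $m\ge1$ edges has $P_G(q)\le U(n,m,q)$ for every positive integer $q$.
\end{theorem}

Several ingredients have precedents. Shifting weight between non-adjacent vertices is Zykov's symmetrization \cite{Zyk}. Ma and Naves \cite{MN} applied second-order conditions to the program of \cite{LPS}, whose objective is linear. We do this for a nonlinear objective, the free energy of a hard-core gas. Our passage from symmetrization to stability follows the strategy of Liu, Pikhurko, Sharifzadeh, and Staden \cite{LPSS}. The vertex and edge conditions that we check are analogues of those in \cite{LPSS,PST}.

The paper is arranged as follows. Section \ref{sec:prelim} introduces the hard-core distribution. Section \ref{sec:reduction} reduces Theorem \ref{thm:bound} to an optimization problem, which Section \ref{sec:solve} solves. Section \ref{sec:local} studies graphs near the optimum, and Section \ref{sec:exact} proves Theorems \ref{thm:exact} and \ref{thm:general}. We end with some remarks and an appendix of routine calculations.

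\section{Preliminaries}\label{sec:prelim}

All colorings are proper and all logarithms are natural. We write $\be_v$ for a unit coordinate vector, and $\Delta(G,H)=|E(G)\triangle E(H)|$ for graphs on the same vertex set.

A \emph{weighted graph} $(F,\alpha)$ is a graph with weights $\alpha_v\ge0$ on its vertices. Write
\[
\alpha(S)=\sum_{v\in S}\alpha_v,\qquad d_v=\alpha(N(v)),\qquad \vc(\alpha)=\sum_v\alpha_v,\qquad \ec(\alpha)=\sum_{uv\in E(F)}\alpha_u\alpha_v .
\]
A \emph{configuration} is a vector $\nu\in\mathbb Z_{\ge0}^{V(F)}$ whose support is independent; we think of $\nu_v$ particles at $v$. For a positive vector $y$, the \emph{hard-core distribution} $\pi_y$ gives $\nu$ probability $Z^{-1}\prod_v y_v^{\nu_v}/\nu_v!$, where
\[
Z=Z(y)=\sum_{J\text{ independent}}\ \prod_{v\in J}x_v,\qquad x_v=e^{y_v}-1 .
\]
Let $\Sigma$ be its covariance matrix, which is positive definite. Let $p(S)$ be the probability that $\nu$ vanishes on $S$. Let $A_v$ be the event that $\nu$ vanishes on $N(v)$, and put $p_v=\Pr[A_v]$. Removing one particle at $v$ shows that
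\begin{equation}\label{eq:insert}
\E[\nu_v h(\nu)]=y_v\,\E[\one_{A_v}h(\nu+\be_v)]
\end{equation}
for every $h$ of polynomial growth. Define
\begin{equation}\label{eq:obj}
\obj(F,\alpha)=\inf_{y>0}\Big\{\log Z(y)+\sum_v\alpha_v\log\frac{\alpha_v}{y_v}\Big\}-\vc(\alpha).
\end{equation}
This is upper semicontinuous in $\alpha$, and vertices of weight zero do not affect it.

If $\alpha>0$, then $\alpha$ is interior to the convex hull of the configurations. The expression in braces is then a strictly convex function of $\log y$ that tends to infinity at infinity. So the infimum is attained at a unique $y$, the vector of \emph{activities} of $\alpha$. It is characterized by $\E\nu=\alpha$, that is, by $\alpha_v=y_vp_v$. When a weighted graph is given, $Z$, $p$, and $\Sigma$ refer to this $y$.

Let $F[\bn]$ be the blow-up of $F$ in which $v$ becomes an independent set of size $n_v$. Each color class of $F[\bn]$ determines a configuration. Counting colorings according to these $q$ configurations gives, for every $y$,
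\begin{equation}\label{eq:identity}
P_{F[\bn]}(q)=Z^q\prod_v\frac{n_v!}{y_v^{n_v}}\cdot\Pr[X=\bn],
\end{equation}
where $X$ is the sum of $q$ independent samples from $\pi_y$. Conditioned on $X=\bn$, the samples are distributed as the configurations of a uniformly random coloring.

The next two statements are proved in the appendix.

\begin{lemma}\label{lem:llt}
Fix $k$. Let $n=n_1+\dots+n_k\to\infty$ with all $n_i=\Theta(n)$, and let $q^2/(n\log n)\to\infty$. Put $\rho=n/q$ and take the activities of $(K_k,\bn/q)$. Then all $p_i=\Theta(1)$, and:
\begin{description}
\item[(i)] $\Pr[X=\bn]=\Theta\big(n^{-k/2}(1+\rho)^{-(k-1)/2}\big)$. Hence, by \eqref{eq:identity} and Stirling's formula,
\[
P_{K_k[\bn]}(q)=\Theta\big((1+\rho)^{-(k-1)/2}q^ne^{q\,\obj(K_k,\bn/q)}\big).
\]
\item[(ii)] For every fixed $z\in\mathbb Z^k$,
\[
\Pr[X=\bn+z]+\Pr[X=\bn-z]=\big(2-z^T(q\Sigma)^{-1}z+o(1/n)\big)\Pr[X=\bn].
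\]
\end{description}
\end{lemma}

\begin{inequality}\label{ineq:tau}
For $s>t>0$ let $\tau(s,t)=\frac{s-t}{se^s-te^t}$, and let $\tau(s,s)=\frac1{(1+s)e^s}$. Then for $s\ge t>0$,
\[
\tau(s,t)\,te^t>\log\big(1+(e^t-1)e^{-s}\big)\qquad\text{and}\qquad e^{-s-t}<\tau(s,t)<e^{-s}.
\]
Moreover, $\tau(s,t)>\tau(s,s)$ if $s>t$.
\end{inequality}

\section{Reduction to an optimization problem}\label{sec:reduction}

\noindent\textbf{Optimization Problem.}\, Fix $\rho>0$ and $0<\gamma<1$. Call $(F,\alpha)$ \emph{feasible} if $\vc(\alpha)=\rho$ and $\ec(\alpha)=\gamma\rho^2/2$. Find the supremum $\opt(\rho,\gamma)$ of $\obj(F,\alpha)$ over all feasible weighted graphs, of any order.

\medskip
The parameter $\rho$ stands for $n/q$, the average size of a color class.

\begin{proposition}\label{prop:reduction}\
\begin{description}
\item[(i)] Give each vertex of an $n$-vertex graph $G$ the weight $\alpha_v=1/q$. Then $P_G(q)\le q^ne^{q\,\obj(G,\alpha)}$.
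\item[(ii)] Fix $(F,\alpha)$ with $\alpha>0$, and let $q\to\infty$. Then some $\bn=(\alpha+o(1))q$ satisfies $P_{F[\bn]}(q)\ge q^{\sum n_v}e^{q(\obj(F,\alpha)-o(1))}$.
\end{description}
\end{proposition}

\begin{proof}
(i) We may assume $P_G(q)>0$. Order the vertices, let $\sigma$ be a uniformly random coloring, and put $r_v=\Pr[\sigma_v=1\mid\sigma_u,\ u<v]$. The chain rule for entropy and the symmetry of the colors give
\[
n\log q-\log P_G(q)=q\sum_v\E[r_v\log(qr_v)].
\]
Generate $\sigma$ one vertex at a time. Along with $\sigma_v$, generate an integer $\nu_v$ which, given the past, is Poisson with mean $r_v$. Since $1-e^{-r_v}\le r_v$, we can arrange that $\nu_v>0$ only if $\sigma_v=1$. Then $\nu$ is a configuration, and $\E\nu=\alpha$.

Let $\Po(\alpha)$ be the product of Poisson distributions with means $\alpha_v$, and let $\KL$ denote relative entropy. By the chain rule and convexity,
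\[
\KL(\nu\,\|\,\Po(\alpha))\le\sum_v\E\big[r_v\log(qr_v)-r_v+1/q\big]=\sum_v\E[r_v\log(qr_v)].
\]
Now let $y$ be the activities of $\alpha$. On configurations, $\log(\pi_y/\Po(\alpha))$ is an affine function of $\nu$, and its mean is $-\obj(G,\alpha)$. So $\KL(\nu\,\|\,\Po(\alpha))=\KL(\nu\,\|\,\pi_y)-\obj(G,\alpha)\ge-\obj(G,\alpha)$, which proves (i).

(ii) Take the activities of $\alpha$. By Chebyshev's inequality, some $\bn=q\alpha+O(q^{2/3})$ has $\Pr[X=\bn]\ge q^{-|V(F)|}$. Apply \eqref{eq:identity} and Stirling's formula.
\end{proof}

The next theorem solves the problem. Its second part will give stability.

\begin{theorem}\label{thm:opt}
Let $\beta=\beta(\gamma)$.
\begin{description}
\item[(i)] $\opt(\rho,\gamma)=\obj(K_k,\rho\beta)$.
\item[(ii)] Let $\dist$ be an isomorphism-invariant function on feasible weighted graphs that is continuous in the weights and ignores vertices of weight zero. If $(F_0,\alpha_0)$ is feasible and $\dist(K_k,\rho\beta)<\delta\le\dist(F_0,\alpha_0)$, then some feasible $(F,\alpha)$ has $\dist(F,\alpha)=\delta$ and $\obj(F,\alpha)\ge\obj(F_0,\alpha_0)$.
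\end{description}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $\rho=n/q$. By symmetry, the activities of $(K_k,\rho\beta)$ have the form $(s,\dots,s,t)$. So \eqref{eq:obj} gives $q^ne^{q\,\obj(K_k,\rho\beta)}=U(n,m,q)$. Now combine Proposition \ref{prop:reduction}(i) with Theorem \ref{thm:opt}(i).
\end{proof}

\section{Solving the optimization problem}\label{sec:solve}

\subsection{Observations}

Put $\kappa_{uv}=\Pr[A_u\cap A_v]/(p_up_v)$.

\begin{lemma}\label{lem:deriv}
For $\alpha>0$, the function $\obj(F,\cdot)$ is smooth and $\partial_v\obj=\log p_v$. Its Hessian $\mathcal H$ satisfies
\[
z^T\mathcal Hz=\sum_v\frac{z_v^2}{\alpha_v}-z^T\Sigma^{-1}z\ \ge\ -\sum_v\sum_{u\in N(v)}\kappa_{uv}z_uz_v .
\]
If a vertex with neighborhood $S$ and weight zero is added, then $\obj$ extends smoothly to a neighborhood of $(\alpha,0)$, and its derivative in the new weight is $\log p(S)$.
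\end{lemma}

\begin{proof}
The map $\log y\mapsto\E\nu$ has Jacobian $\Sigma$. So $y$ depends smoothly on $\alpha$, and differentiating \eqref{eq:obj} gives $\partial_v\obj=\log(\alpha_v/y_v)$ and the formula for $\mathcal H$. With a new vertex of activity zero, the Jacobian of $y\mapsto\E\nu$ is block triangular with new diagonal entry $p(S)>0$. So $y$ is still smooth in $\alpha$, and so is $\obj=\log Z+\sum\alpha_v\log p_v-\vc(\alpha)$. The formula for the derivative extends by continuity.

For the inequality, let $f_v=\one_{A_v}/p_v$ and $g=\sum_vz_v(\nu_v/\alpha_v-f_v)$. By \eqref{eq:insert},
\[
\E[gh]=\sum_vz_v\,\E\big[f_v\cdot(h(\nu+\be_v)-h(\nu))\big].
\]
Hence $\E g=0$ and $\E[g\nu]=z$. Cauchy--Schwarz, applied to $g$ and $z^T\Sigma^{-1}(\nu-\alpha)$, gives $z^T\Sigma^{-1}z\le\E g^2$. On $A_v$ we have $g(\nu+\be_v)-g(\nu)=z_v/\alpha_v+\sum_{u\in N(v)}z_uf_u$. Taking $h=g$ therefore yields $\E g^2=\sum_vz_v^2/\alpha_v+\sum_v\sum_{u\in N(v)}\kappa_{uv}z_uz_v$.
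\end{proof}

Suppose that $\alpha>0$, and that $F$ has three pairwise non-adjacent vertices, or two non-adjacent vertices with $d_u=d_v$. Then some $z\ne0$ supported on these vertices has $\sum z_v=\sum z_vd_v=0$. On the line through $\alpha$ in direction $z$, both $\vc$ and $\ec$ are constant, and $\obj$ is convex by Lemma \ref{lem:deriv}. So we can move along this line until a weight vanishes, without ever decreasing $\obj$. We call this \emph{sliding}.

Call a feasible $(F,\alpha)$ with $\alpha>0$ \emph{critical} if:
\begin{description}
\item[(a)] $F$ has no three pairwise non-adjacent vertices, and distinct non-adjacent vertices have $d_u\ne d_v$;
\item[(b)] $\alpha$ is a local maximum of $\obj$ among feasible weightings of $F$;
\item[(c)] it remains one after adding any vertex of weight zero that is non-adjacent to both ends of some non-edge of $F$.
\end{description}

\begin{proposition}\label{prop:critical}
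Every critical weighted graph is isomorphic to $(K_k,\rho\beta)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $(F_0,\alpha_0)$ be feasible. Maximize $\obj$ over feasible weighted graphs with at most $|V(F_0)|$ vertices. The maximum exists by upper semicontinuity. Choose a maximizer with the fewest vertices. It has positive weights and satisfies (b), and sliding gives (a). If (c) failed, a small perturbation would give a better weighted graph with one more vertex and an independent triple. Sliding would then remove a vertex, contradicting maximality. So the maximizer is $(K_k,\rho\beta)$, which proves (i).

For (ii), suppose that every feasible weighted graph with $\dist=\delta$ has objective less than $\obj(F_0,\alpha_0)$. Repeat the argument with the added constraint $\dist\ge\delta$. The maximizer has $\dist>\delta$, so small perturbations respect the constraint. Sliding does too, since it keeps the objective at least $\obj(F_0,\alpha_0)$ and so never reaches $\dist=\delta$. Thus the maximizer is again $(K_k,\rho\beta)$, a contradiction.
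\end{proof}

\subsection{Outline of solution}

Let $(F,\alpha)$ be critical. If $uv$ is a non-edge with $d_u<d_v$, call $(u,v)$ an \emph{arc} with \emph{tail} $u$ and \emph{head} $v$. We prove Proposition \ref{prop:critical} in four steps.
\begin{description}
\item[Step 1.] No vertex is both a head and a tail.
\item[Step 2.] The sets of non-neighbors of the tails are nested.
\item[Step 3.] There are no arcs, so $F$ is complete.
\item[Step 4.] The weights are equal, except possibly for one smaller weight.
\end{description}

\subsection{Details of solution}

If all $d_v$ are equal, then (a) makes $F$ complete with equal weights, and we are done. Otherwise the gradients $\one$ and $d$ of the two constraints are linearly independent. By (b), (c), and Lemma \ref{lem:deriv}, there are multipliers $\lambda,\mu$ with
\begin{align}
\log p_v+\mu d_v&=\lambda&&\text{for all }v,\label{eq:first}\\
\log p(S)+\mu\alpha(S)&\le\lambda&&\text{if $S$ avoids both ends of some non-edge.}\label{eq:new}
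\end{align}
Also, the Hessian of $\obj+\mu\ec$ is negative semidefinite on $\{\one,d\}^\perp$. We use this in two ways.

First, let $M_{uv}=\mu-\kappa_{uv}$ if $uv$ is an edge, and $M_{uv}=0$ otherwise. Lemma \ref{lem:deriv} shows that $M$ is negative semidefinite on $\{\one,d\}^\perp$. For an arc $(u,v)$, the vector $z=(\be_v-\be_u)/(d_v-d_u)$ has $z\cdot\one=0$, $z\cdot d=1$, and $z^TMz=0$. If $z'$ comes from another arc $(u',v')$, then testing $M$ on $z-z'$ gives $z^TMz'\ge0$. That is,
\begin{equation}\label{eq:pair}
M_{uu'}+M_{vv'}\ge M_{uv'}+M_{vu'}.
\end{equation}

Second, suppose that $v_1,v_2$ are adjacent, have the same other neighbors, and have activities $y_1\ge y_2$. Then $p_{v_i}=\zeta e^{y_i}$ and $\alpha_{v_i}=\zeta y_ie^{y_i}$ for a common $\zeta>0$. We claim that
\begin{equation}\label{eq:twins}
\mu\zeta\ge\tau(y_1,y_2),\qquad\text{with equality if }y_1>y_2 .
\end{equation}
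If $y_1>y_2$, then \eqref{eq:first} gives $y_1-y_2=\mu(\alpha_{v_1}-\alpha_{v_2})$, which is the claim. If $y_1=y_2$, then $z=\be_{v_1}-\be_{v_2}$ lies in $\{\one,d\}^\perp$. By symmetry it is an eigenvector of $\Sigma$, with eigenvalue $\E\nu_{v_1}^2=\alpha_{v_1}(1+y_1)$. The second-order condition gives $\mu\ge\frac1{\alpha_{v_1}}-\frac1{\alpha_{v_1}(1+y_1)}$, which is again the claim.

In Steps 1--3 we assume that there is an arc. Then \eqref{eq:new} with $S=\emptyset$ gives $\lambda\ge0$. As $\gamma>0$, some vertex has $d_v>0$ and $p_v<1$. So \eqref{eq:first} forces $\mu>0$, and hence $p_v<p_u$ for every arc $(u,v)$.

\head{Step 1.} Suppose that $(u,v)$ and $(v,w)$ are arcs. By (a), $uw$ is an edge, and \eqref{eq:pair} gives $\mu\le\kappa_{uw}$. Let $r=\Pr[A_u\mid A_w]$. The configurations $0$ and $\be_w$ show that $0<r<1$.

The set $S=N(w)\setminus\{u\}$ avoids $v$ and $w$. Splitting according to whether $\nu_u>0$, we get $p(S)=p_w+x_u\Pr[A_u\cap A_w]=p_w(1+rx_u)$. So \eqref{eq:first}, \eqref{eq:new}, and strict concavity of the logarithm give
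\[
\mu\alpha_u\ge\log(1+rx_u)>r\log(1+x_u)=ry_u=\kappa_{uw}\alpha_u,
\]
a contradiction. In particular, the heads form a clique, and so do the tails.

\head{Step 2.} If the sets are not nested, there are arcs $(u,v)$ and $(u',v')$ such that $uv'$ and $u'v$ are edges, as are $uu'$ and $vv'$. Every other vertex non-adjacent to $u$ is a head, and every other vertex non-adjacent to $v'$ is a tail. So $N(u)\cup N(v')=V(F)$, and $\Pr[A_u\cap A_{v'}]=1/Z$. The same holds for $u'$ and $v$. The events $A_u\cap A_{u'}$ and $A_v\cap A_{v'}$ have probability at least $1/Z$. Therefore
\[
\kappa_{uu'}+\kappa_{vv'}-\kappa_{uv'}-\kappa_{vu'}\ge\frac1Z\Big(\frac1{p_v}-\frac1{p_u}\Big)\Big(\frac1{p_{v'}}-\frac1{p_{u'}}\Big)>0,
\]
contradicting \eqref{eq:pair}.

\head{Step 3.} Choose a tail $u$ for which the set $T=\{v:(u,v)\text{ is an arc}\}$ is smallest. By Steps 1 and 2, each vertex of $T$ is non-adjacent to all tails and adjacent to all other vertices. If $T=\{v\}$, then $N(v)\subset N(u)$, contradicting $d_u<d_v$. So $T$ contains distinct $v_1,v_2$ with activities $y_1\ge y_2$, and \eqref{eq:twins} applies to them.

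The set $S=N(u)\cup\{v_2\}$ avoids $u$ and $v_1$. By \eqref{eq:twins}, \eqref{eq:first}, and \eqref{eq:new},
\[
\tau(y_1,y_2)\,y_2e^{y_2}\le\mu\alpha_{v_2}\le\log\frac{p_u}{p(S)}=\log\frac{1+\sum_{v\in T}x_v}{1+\sum_{v\in T\setminus\{v_2\}}x_v}\le\log\big(1+(e^{y_2}-1)e^{-y_1}\big).
\]
This contradicts Inequality \ref{ineq:tau}.

\head{Step 4.} Now $F$ is complete, so \eqref{eq:twins} applies to all pairs with $\zeta=1/Z$. By \eqref{eq:first}, the function $y-\mu\zeta ye^y$ takes the same value at all activities. They are not all equal, so $\mu>0$ and this function is strictly concave. Hence there are exactly two activities $s>t$, and $\mu\zeta=\tau(s,t)$. Strict convexity of $ye^y$ gives $\tau(s,t)<\tau(t,t)$, so by \eqref{eq:twins} the value $t$ occurs only once.

Thus the weights are $\rho(a',\dots,a',b')$ with $a'>b'>0$. With $j$ vertices, the density decreases strictly from $1-\frac1j$ to $1-\frac1{j-1}$ as $a'$ runs from $\frac1j$ to $\frac1{j-1}$. So $j=k$ and $a'=a$. This proves Proposition \ref{prop:critical}.\hfill$\Box$

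\section{Graphs near the optimum}\label{sec:local}

Fix $\gamma_0\in\big(1-\frac1{k-1},1-\frac1k\big)$ and $\rho_0\in(0,\infty]$. Let $\beta=\beta(\gamma_0)$, so that $a>b>0$. For a probability vector $\beta'\in\mathbb R^k$, put
\[
\psi(\beta')=\begin{cases}\obj(K_k,\rho_0\beta')/\rho_0&\text{if }\rho_0<\infty,\\ \sum_i\beta_i'\log\beta_i'&\text{if }\rho_0=\infty,\end{cases}
\qquad\qquad\psi=\psi(\beta).
\]
If $\rho_0<\infty$, let $y=(s,\dots,s,t)$, $Z$, and $p_i=e^{y_i}/Z$ refer to $(K_k,\rho_0\beta)$, and put $\mu=Z\tau(s,t)$ and $\omega=\mu\rho_0$. If $\rho_0=\infty$, put $p_i=\beta_i$ and $\omega=\frac{\log(a/b)}{a-b}$. In both cases
\[
\lambda=\log p_i+\omega(1-\beta_i)
\]
does not depend on $i$. We compare graphs by means of
\[
\Lambda(H)=\log P_H(q)+\omega\,e(H)/n .
\]
Here $n$ is the order of the graph $G$ under study, even when $H$ has slightly fewer vertices.

Given a vertex partition $V_1,\dots,V_k$, a pair is \emph{wrong} if it is an edge inside a part or a non-edge between parts. We call $G$ \emph{$\delta$-good} if
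\begin{itemize}
\item $q\ge1/\delta$ and $|q/n-1/\rho_0|\le\delta$;
\item $P_G(q)\ge q^ne^{(\psi-\delta)n}$;
\item some partition with $|V_i|=(\beta_i\pm\delta)n$ has at most $\delta n^2$ wrong pairs.
\end{itemize}
In this section, $o(1)$ tends to zero with $\delta$, and constants may depend on $\gamma_0$ and $\rho_0$.

\begin{proposition}\label{prop:local}
There is $c>0$ such that for small $\delta$ and every $\delta$-good $G$, some complete $k$-partite graph $K$ on $V(G)$ has part sizes $(\beta_i+o(1))n$, satisfies $\Delta(G,K)=o(n^2)$, and has
\[
\Lambda(G)\le\Lambda(K)-c\,\Delta(G,K)/n .
\]
\end{proposition}

\subsection{Structure of proof}

Fix a small constant $\eta>0$. If a vertex $v$ has $|N(v)\triangle(V\setminus V_i)|\le\eta n$ for some $i$, move it to that part. Let $R$ be the set of all other vertices, which stay where they are. Each vertex that changes part or lies in $R$ was in at least $\eta n$ wrong pairs, so there are $o(n)$ such vertices.

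In the new partition, each vertex outside $R$ is in at most $2\eta n$ wrong pairs, and
\begin{equation}\label{eq:far}
|N(v)\triangle(V\setminus V_i)|\ge\eta n/2\qquad\text{for all }v\in R\text{ and all }i.
\end{equation}
Let $K$ be the complete $k$-partite graph with these parts, and put $G_0=G-R$ and $K_0=K-R$.

Call a partitioned graph $H$ \emph{tame} if its parts have sizes $(\beta_i+o(1))n$, it has $o(n^2)$ wrong pairs with at most $2\eta n$ at each vertex, and $P_H(q)\ge q^{|V(H)|}e^{(\psi-o(1))n}$. Deleting a vertex divides the number of colorings by at most $q$. So $G_0$ is tame, and deleting $o(n)$ vertices preserves tameness. Complete $k$-partite graphs with these part sizes are also tame. This follows from Lemma \ref{lem:llt} if $\rho_0<\infty$, and by reserving $\lfloor\beta_iq\rfloor$ colors for each part if $\rho_0=\infty$.

A color is \emph{private} to $V_i$ if it is used on $V_i$ and nowhere else. When $\rho_0<\infty$, define $\phi(\xi)=\big(1+\sum_i(e^{\xi_iy_i}-1)\big)/Z$ for $\xi\in[0,1]^k$.

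\begin{description}
\item[Claim 1.] Fix $\theta>0$. Let $H$ be tame and $S\subset V(H)$. With probability $1-e^{-\Omega_\theta(n)}$, a uniformly random coloring of $H$ behaves as follows.
\begin{itemize}
\item If $\rho_0<\infty$, then $(\phi(\xi)\pm\theta)q$ colors are missing from $S$, where $\xi_i=|V_i\setminus S|/|V_i|$.
\item If $\rho_0=\infty$, then each $V_i$ has $(\beta_i\pm\theta)q$ private colors. If $|S\cap V_i|\ge\theta n$, then at most $\theta q$ of them are missing from $S$.
\end{itemize}
\item[Claim 2.] Adding a vertex to any part of a tame complete $k$-partite graph increases $\Lambda$ by $\log q+\lambda+o(1)$. So moving a vertex between parts changes $\Lambda$ by $o(1)$.
\item[Claim 3.] $\Lambda(G)\le\Lambda(G_0)+|R|(\log q+\lambda-c_1)$ for a constant $c_1>0$.
\item[Claim 4.] $\Lambda(G_0)\le\Lambda(K_0)-c_2\,\Delta(G_0,K_0)/n$ for a constant $c_2>0$.
\end{description}
Claim 2 gives $\Lambda(K)=\Lambda(K_0)+|R|(\log q+\lambda+o(1))$. Since $\Delta(G,K)\le\Delta(G_0,K_0)+n|R|$, Claims 3 and 4 then imply Proposition \ref{prop:local}.

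\subsection{Details of proof}

\noindent\textbf{Proof of Claim 1.}\, We may assume that $\theta$ is small. Let $\epsilon>0$ be small in terms of $\theta$, and write $n'=|V(H)|$. By tameness, it suffices to show that at most $q^{n'}e^{\psi n-\Omega(n)}$ colorings fail.

\emph{Case 1: $\rho_0<\infty$.} Let $j=\lfloor\epsilon n/3\rfloor$. At most $\binom{o(n^2)}jq^{n'-j}=q^{n'}o(1)^j$ colorings have $j$ disjoint monochromatic wrong pairs, which is negligible. In any other coloring, some set $Y$ of $\lfloor\epsilon n\rfloor$ vertices meets all monochromatic wrong pairs. Outside $Y$ we then have a coloring of the complete $k$-partite graph $K'$ with parts $V_i\setminus Y$. By Lemma \ref{lem:llt}, $K'$ has $q^{n'-|Y|}e^{(\psi+O(\epsilon))n}$ colorings.

Take $q$ independent configurations on $K_k$, with the activities corresponding to $K'$. Independently declare each particle at $i$ to be outside $S$ with probability $|V_i\setminus(S\cup Y)|/|V_i\setminus Y|$. The number of configurations with no particle in $S$ is binomial, with mean $(\phi(\xi)+O(\epsilon))q$. Now condition on the numbers of particles at each $i$, inside and outside $S$, being equal to the corresponding numbers of vertices of $K'$. This event has probability $n^{-O(1)}$, by Lemma \ref{lem:llt} and because an integer mean of a binomial distribution is a mode. After conditioning, our count is distributed as the number of colors missing from $S\setminus Y$ in a random coloring of $K'$.

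By Chernoff's bound, this number is $(\phi(\xi)\pm\theta/2)q$ in all but an $e^{-\Omega(\theta^2n)}$ fraction of the colorings of $K'$. Restoring $Y$ changes it by at most $\epsilon n\le\theta q/2$. There are $q^{|Y|}e^{O(\epsilon\log(1/\epsilon))n}$ choices for $Y$ and its colors, so the claim follows for small $\epsilon$.

\emph{Case 2: $\rho_0=\infty$.} Call a color \emph{mixed} if it is used on at least two parts. The \emph{record} of a coloring states, for each color, whether it is unused, mixed, or private to a given part. For a private color it also states whether the color is missing from $S$. For a mixed color it names two vertices of that color in different parts.

Consider a record with $h$ mixed colors and $q_i$ colors private to $V_i$, of which $q_i'$ are missing from $S$. Let $h_v$ be the number of named pairs with no neighbor of $v$. A vertex non-adjacent to both members of a named pair forms a wrong pair with one of them, so $\sum_vh_v\le4\eta nh$. An unnamed $v\in V_i$ has at most $r_v\beta_iq$ possible colors, where
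\[
r_v=\frac{q_i-q_i'\one_{v\in S}+h_v}{\beta_iq}.
\]
So at most $q^{n'}e^{(\psi+o(1))n}(bq)^{-2h}\prod r_v$ colorings have this record. Here and below, $v$ ranges over unnamed vertices. There are at most $(2k+2)^qn'^{\,2h}$ records with a given $h$, and $(2k+2)^q(n'/bq)^{2h}=e^{o(n)}$ since $h\le q=o(n)$. We may therefore discard all records with $\prod r_v\le e^{-\epsilon n}$.

For $\eta\le b/8$, the bound $\sum q_i\le q-h$ gives $\sum(r_v-1)\le o(n)-nh/(2q)$. So every remaining record satisfies
\[
\frac{nh}{2q}+\sum_v(r_v-1-\log r_v)\le2\epsilon n .
\]
All terms are nonnegative. Thus $h_v\le h\le4\epsilon q$, and fewer than $\theta n/2$ vertices have $|r_v-1|>\theta'$, where $\theta'=\theta/(10k)$. Any other unnamed vertex of $V_i$ shows that $q_i\ge(\beta_i-2\theta')q$. As this holds for all $i$, also $q_i\le(\beta_i+2k\theta')q$. If $|S\cap V_i|\ge\theta n$, we can take that vertex in $S$, and get $q_i'\le\theta q$.\hfill$\Box$

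\head{Proof of Claim 2.} A new vertex in $V_i$ adds $(1-\beta_i+o(1))n$ edges. It multiplies the number of colorings by the expected number of colors missing from the other parts. By Claim 1, this is $(p_i+o(1))q$.\hfill$\Box$

\head{Proof of Claim 3.} Assume $R\neq\emptyset$. For $v\in R$, let $\ell_v$ be the number of colors missing from $N(v)\setminus R$ in a random coloring of $G_0$. We show that for a suitable $c_1>0$, with probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{eq:list}
\ell_v\le B_v:=q\exp\big(\lambda-2c_1-\omega\deg(v)/n\big).
\end{equation}
This suffices. Indeed, $B_v=\Omega(q)$ and $|R|=o(n)$, so $P_G(q)\le P_{G_0}(q)\,\E\prod\ell_v\le(1+o(1))P_{G_0}(q)\prod B_v$, while $e(G)-e(G_0)\le\sum_{v\in R}\deg(v)$.

\emph{Case 1: $\rho_0<\infty$.} Let $g(\xi)=\log\phi(\xi)+\omega(1-\beta\cdot\xi)$, so that $g(\be_i)=\lambda$. By \eqref{eq:far}, Claim 1, and compactness, it is enough to show that $\be_1,\dots,\be_k$ are the only maximizers of $g$ on $[0,1]^k$.

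Note that $\omega\beta_i=\tau(s,t)y_ie^{y_i}$. By Inequality \ref{ineq:tau}, $g(\be_1)-g(0)=s-\tau(s,t)se^s>0$. At a vertex of the cube with at least two ones, we can change some coordinate $j$ to zero while keeping a one in some coordinate $i<k$. This increases $g$ by at least
\[
\tau(s,t)y_je^{y_j}-\log\big(1+(e^{y_j}-1)e^{-s}\big),
\]
which is positive by Inequality \ref{ineq:tau}, as $\tau(s,t)\ge\tau(s,y_j)$. So the best vertices of the cube are exactly the $\be_i$. Finally, $g$ is convex in each coordinate separately. A maximizer that is not a vertex would therefore yield two adjacent maximizing vertices, which do not exist.

\emph{Case 2: $\rho_0=\infty$.} Take $\theta$ small in terms of $\eta$. Let $J$ be the set of $i$ for which $v$ has fewer than $\theta n$ neighbors in $V_i\setminus R$, and let $x=\sum_{i\in J}\beta_i$. Then $\deg(v)/n\le1-x+O(\theta)$, and Claim 1 gives $\ell_v/q\le x+O(\theta)$.

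If $J=\emptyset$, then \eqref{eq:list} is clear. The function $\log x+\omega(1-x)$ is strictly concave and equals $\lambda$ at $a$ and at $b$. So it is bounded below $\lambda$ for $x\ge a+b$, which handles $|J|\ge2$. If $J=\{i\}$, then \eqref{eq:far} gives $\deg(v)/n\le1-\beta_i-\eta/4$, and \eqref{eq:list} follows again.\hfill$\Box$

\head{Proof of Claim 4.} Let $u,v$ be non-adjacent in a tame graph $H$. In a random coloring of $H-u-v$, let $\ell_u$, $\ell_v$, and $\ell_{uv}$ count the colors missing from $N(u)$, $N(v)$, and $N(u)\cup N(v)$. Then
\begin{equation}\label{eq:edge}
1-\frac{P_{H+uv}(q)}{P_H(q)}=\Pr\nolimits_H[u,v\text{ have the same color}]=\frac{\E\ell_{uv}}{\E[\ell_u\ell_v]}.
\end{equation}
We pass from $G_0$ to $K_0$ by first deleting the edges inside parts, which gives a graph $G_1$, and then adding the missing edges. Every intermediate graph is a spanning subgraph of $G_0$ or of $K_0$ with no new wrong pairs, so it is tame.

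\emph{Case 1: $\rho_0<\infty$.} Let $u\in V_i$ and $v\in V_j$. By Claim 1, the quantity \eqref{eq:edge} is $(\kappa+O(\eta))/q$, where $\kappa=Ze^{-y_i}$ if $i=j$, and $\kappa=Ze^{-y_i-y_j}$ otherwise. By Inequality \ref{ineq:tau}, the first value exceeds $\mu$ and the second is less than $\mu$. Also $\omega/n=(\mu+o(1))/q$. So for small $\eta$, each correction increases $\Lambda$ by $\Omega(1/n)$.

\emph{Case 2: $\rho_0=\infty$.} Suppose that $G_0$ has $D$ edges inside parts. Split them greedily into at most $4\eta n$ matchings, and add the $\lfloor bq/4\rfloor$ largest matchings (or all, if there are fewer) to $G_1$, one edge at a time. At each step, Claim 1 gives at least $3bq/4$ private colors in each part, and at most $bq/2$ of those for the part of $u$ and $v$ occur on their neighbors. So \eqref{eq:edge} is at least $b/(5q)$. The final graph is contained in $G_0$. Hence, for small $\eta$,
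\[
\log\frac{P_{G_1}(q)}{P_{G_0}(q)}\ge\frac b{5q}\cdot D\min\Big\{1,\frac{bq}{20\eta n}\Big\}\ge\frac{(\omega+1)D}n .
\]
Thus $\Lambda(G_1)\ge\Lambda(G_0)+D/n$.

It remains to show that \eqref{eq:edge} is $o(1/n)$ when the parts of $H$ are independent and $u,v$ lie in different parts. Each added edge then increases $\Lambda$ by $(\omega-o(1))/n$. Write $\rho=n/q$. First we note that
\[
P_H(q)\ge2^{|V(H)|/q}P_H(q-1).
\]
Indeed, from a $(q-1)$-coloring we can choose a color and give any subset of its class the color $q$. By convexity there are at least $(q-1)2^{|V(H)|/q}$ choices, and each $q$-coloring arises at most $q-1$ times.

By Claim 1, we need only count colorings in which each part has at least $bq/2$ private colors. If $u$ and $v$ lie in one color class $Q$, then $Q$ is contained in the complement of $N(u)\cup N(v)$, which has at most $4\eta n$ vertices. Recoloring each vertex of $Q$ with a private color of its own part gives at least $(bq/2)^{|Q|}$ colorings that avoid the old color. Given $Q$ and that color, the recoloring can be undone. Summing over both choices, \eqref{eq:edge} is at most
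\[
e^{-\Omega(n)}+q\Big(\frac2{bq}\Big)^2\Big(1+\frac2{bq}\Big)^{4\eta n}2^{-(1-o(1))\rho}\le e^{-\Omega(n)}+O(\rho e^{-\rho/2}/n)=o(1/n)
\]
for small $\eta$.\hfill$\Box$

\medskip
We can now restore the number of edges.

\begin{corollary}\label{cor:local}
There are $c',C'>0$ such that for small $\delta$ and every $\delta$-good $G$, some complete $k$-partite graph $H$ on $V(G)$ has part sizes $(\beta_i+o(1))n$ and satisfies
\[
e(G)\le e(H)\le e(G)+n,\qquad \log P_G(q)\le\log P_H(q)+C'-c'\Delta(G,H)/n .
\]
\end{corollary}

\begin{proof}
Take $K$ from Proposition \ref{prop:local}, and let $D=\Delta(G,K)$. Moving a vertex from $V_1$ to $V_k$ adds $(a-b+o(1))n<n$ edges, and the reverse move removes about as many. So $O(1+D/n)=o(n)$ moves give a graph $H$ with the required number of edges and with $\Delta(G,H)=O(n+D)$. By Claim 2, they change $\Lambda$ by $o(1+D/n)$. Hence $\log P_G(q)\le\log P_H(q)+\omega+1-cD/(2n)$.
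\end{proof}

\section{Exact results}\label{sec:exact}

\subsection{Stability}

We keep the notation of Section \ref{sec:local}, except that $o(1)$ now refers to a sequence of graphs. The case $\rho_0=\infty$ of the next lemma is known in information theory; see \cite{HT}.

\begin{lemma}\label{lem:unique}
Among probability vectors $\beta'\in\mathbb R^k$ with $1-\sum\beta_i'^2=\gamma_0$, the only maximizers of $\psi(\beta')$ are the permutations of $\beta$.
\end{lemma}

\begin{proof}
The constraint forces the coordinates to be positive and not all equal. For $\rho_0<\infty$, apply Step 4, which used only that the weighting is a local maximum. For $\rho_0=\infty$, a maximizer makes $\log\beta_i'-w\beta_i'$ constant for some multiplier $w$. So its coordinates take two values, and the smaller value $b'$ has $1/b'>w$. If $\beta'_i=\beta'_j=b'$ with $i\ne j$, then $\be_i-\be_j$ violates the second-order condition.
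\end{proof}

\begin{proposition}\label{prop:stability}
Let $q\to\infty$, $n/q\to\rho_0$, and $2m/n^2\to\gamma_0$. Then extremal graphs are $o(1)$-good.
\end{proposition}

\begin{proof}
Let $G$ be extremal. Some complete $k$-partite graph with part sizes $(\beta_i+o(1))n$ has at least $m$ edges. It is tame, and deleting edges loses no colorings, so $P_G(q)\ge q^ne^{(\psi-o(1))n}$.

For a weighted graph, put $\bar\alpha=\alpha/\vc(\alpha)$ and
\[
\dist(F,\alpha)=\min_{r}\Big\{\sum_i\Big|\sum_v\bar\alpha_vr_{vi}-\beta_i\Big|+\sum_{u,v}\sum_{i,j}\bar\alpha_u\bar\alpha_vr_{ui}r_{vj}\big|\one_{uv\in E(F)}-\one_{i\ne j}\big|\Big\},
\]
where each $(r_{v1},\dots,r_{vk})$ ranges over probability vectors. This is continuous in $\alpha$. It does not change when a vertex is split into non-adjacent copies sharing its weight. Give ordinary graphs equal weights. Placing each $v$ in $V_i$ with probability $r_{vi}$ shows that a large graph with $\dist\le\delta$ has a partition with part sizes $(\beta_i\pm(\delta+o(1)))n$ and at most $(\delta+o(1))n^2$ wrong pairs. So it suffices to prove that $\dist(G)\to0$.

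Suppose that $\dist(G)\ge\delta$ along a subsequence, where $\delta>0$ is fixed and as small as we like. Apply Proposition \ref{prop:reduction}(i), then Theorem \ref{thm:opt}(ii), and then Proposition \ref{prop:reduction}(ii) with a large enough number $q'$ of colors. We obtain graphs $G'$ of order $n'$ and density $\gamma_0+o(1)$, with $n'/q'\to\rho_0$ and
\[
\dist(G')=\delta+o(1),\qquad P_{G'}(q')\ge q'^{\,n'}e^{(\psi-o(1))n'}.
\]
Eventually $G'$ is $2\delta$-good, so Corollary \ref{cor:local} provides $H$. Along a subsequence, the proportions of its parts tend to some $\beta'$ with $1-\sum\beta_i'^2=\gamma_0$.

We have $P_H(q')\le q'^{\,n'}e^{(\psi(\beta')+o(1))n'}$. For $\rho_0<\infty$, this is Lemma \ref{lem:llt}. For $\rho_0=\infty$, assigning each color to a part gives $P_H(q')\le k^{q'}\prod_i(n_iq'/n')^{n_i}$, where the $n_i$ are the part sizes. Therefore
\[
\psi\le\psi(\beta')-c'\Delta(G',H)/n'^2+o(1).
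\]
By Lemma \ref{lem:unique}, $\beta'$ is a permutation of $\beta$ and $\Delta(G',H)=o(n'^2)$. Then $\dist(G')\to0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

If an assertion failed for every $C$, there would be a sequence of counterexamples with $C\to\infty$. So it suffices to prove each assertion, with bounded constants, along any sequence with $n,q\to\infty$, $\gamma=2m/n^2\to\gamma_0\in I$, and $\rho=n/q\to\rho_0\in[0,\infty]$. In (iii) we may also assume $q^2/(n\log n)\to\infty$.

Suppose that $\rho_0>0$, and let $G$ be extremal. By Proposition \ref{prop:stability}, we can take $H$ from Corollary \ref{cor:local}. Since $e(H)\ge m$, we have $P_H(q)\le P_G(q)$. Hence $\Delta(G,H)=O(n)$ and $P_G(q)=O(P_H(q))$. This proves (ii), and also (i) when $\rho_0>0$.

Now let $q^2/(n\log n)\to\infty$, and put $U'=(1+\rho)^{-(k-1)/2}U(n,m,q)$. The partial derivatives $\log p_i$ of $\obj(K_k,\cdot)$ are bounded in the range of Lemma \ref{lem:llt}. So changing $\bn$ by $O(1)$ changes $q\,\obj(K_k,\bn/q)$ by $O(1)$. Some complete $k$-partite graph with part sizes $\beta(\gamma)n+O(1)$ has at least $m$ edges, and by Lemma \ref{lem:llt} it has $\Theta(U')$ colorings.

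If $\rho_0=0$, then Theorem \ref{thm:bound} gives the matching upper bound, proving (i) and (iii). If $\rho_0>0$, the graph $H$ above has density $\gamma'=\gamma+O(1/n)$, so $\beta(\gamma')n=\beta(\gamma)n+O(1)$. Lemma \ref{lem:llt} and Theorem \ref{thm:opt}(i) then give $P_H(q)=O(U')$, which proves (iii).\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:exact}}

Again we work along a sequence with $q\to\infty$, $\gamma\to\gamma_0$, and $n/q\to\rho_0\in(0,\infty]$. If $k\ge3$, we also have $q^2/(n\log n)\to\infty$. Let $K^*$ be the given semi-balanced graph. Its part sizes are $(\beta_i+o(1))n$. Let $G$ be an extremal graph of the same order and size, so that $\Lambda(G)\ge\Lambda(K^*)$. By Proposition \ref{prop:stability}, we can take $K$ from Proposition \ref{prop:local}.

Let $K'$ be the semi-balanced graph whose smallest part has the same size as that of $K$, and put $D'=e(K')-e(K)\ge0$. We claim that, after decreasing $c$ if necessary,
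\begin{equation}\label{eq:balance}
\Lambda(K)\le\Lambda(K')-cD'/n .
\end{equation}
For $k=2$ we have $K=K'$. For $k\ge3$, let $z=\be_1-\be_2$ and $\bn=(\beta+o(1))n$. Apply \eqref{eq:identity} to $\bn$ and $\bn\pm z$ with the same $y$. Lemma \ref{lem:llt}(ii) and the inequality of arithmetic and geometric means give
\[
\log\frac{P_{K_k[\bn+z]}(q)\,P_{K_k[\bn-z]}(q)}{P_{K_k[\bn]}(q)^2}\le\frac1{n_1}+\frac1{n_2}-z^T(q\Sigma)^{-1}z+o(1/n).
\]
If $\rho_0=\infty$, the right side is at most $(2/a+o(1))/n$, and $1/a<\omega$. If $\rho_0<\infty$, the eigenvalue computed for \eqref{eq:twins} shows that it equals $(2Z\tau(s,s)+o(1))/q$, and $Z\tau(s,s)<\mu$. In both cases it is at most $2(\omega-c)/n$ for small $c$.

The second difference of the number of edges in direction $z$ is $-2$. So $\Lambda-c\,e(\cdot)/n$ is concave as vertices move between two large parts. It is also symmetric in their sizes, so balancing them does not decrease it. Repeating this for pairs of large parts proves \eqref{eq:balance}.

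Let the smallest parts of $K'$ and $K^*$ differ in size by $j$. Then $K'$ turns into $K^*$ by $j$ moves, all into or all out of the smallest part. By Claim 2, $|\Lambda(K')-\Lambda(K^*)|\le o(1)\cdot j$. Counting edges gives
\[
(a-b-o(1))\,jn\le|e(K')-e(K^*)|\le D'+\Delta(G,K).
\]
Combining these bounds with Proposition \ref{prop:local} and \eqref{eq:balance}, we obtain
\[
0\le\Lambda(G)-\Lambda(K^*)\le-(c-o(1))\,\frac{D'+\Delta(G,K)}n .
\]
So $\Delta(G,K)=D'=j=0$. Thus $G=K$, its large parts are balanced, and it is isomorphic to $K^*$.\hfill$\Box$

\section{Concluding remarks}\label{sec:concl}

\begin{itemize}
\item To recover Razborov's theorem, fix a graph with $T$ triangles and let $q\to\infty$. By \eqref{eq:whitney}, $\log(P_G(q)/q^n)=-m/q-(T+m/2)/q^2+O(q^{-3})$. Taylor expansion of \eqref{eq:obj} gives
\[
\obj(K_k,\rho\beta)=-\rho^2\sum_{i<j}\beta_i\beta_j-\rho^3\sum_{i<j<l}\beta_i\beta_j\beta_l+O(\rho^4).
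\]
So Theorem \ref{thm:bound} yields $T+m/2\ge n^3\sum_{i<j<l}\beta_i\beta_j\beta_l$. Applying this to large blow-ups removes the term $m/2$.

\item Theorems \ref{thm:exact} and \ref{thm:general}(ii) fail when $q$ is large enough in terms of $n$. Let $m=r^2$ with $2\le r\le n/2$. By \eqref{eq:whitney} and its next term, extremal graphs are then triangle-free and, subject to that, have the most $4$-cycles. An edge whose ends have degrees $d,d'$ lies in at most $\min\{(d-1)(d'-1),\,m-d-d'+1\}\le(r-1)^2$ such cycles. Equality for all edges forces $K_{r,r}$ plus isolated vertices. It would be interesting to find the value of $q$ at which the structure changes.

\item Our results leave open the exact extremal graph when $m$ is not the size of a semi-balanced graph. Apart from Theorem \ref{thm:bound}, they also do not cover densities tending to $1$ or to a Tur\'an density $1-1/r$, where $r\ge1$.
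\end{itemize}

\appendix
\section{Routine verifications}

\begin{proof}[Proof of Lemma \ref{lem:llt}]
Let $\alpha=\bn/q$. Since $\alpha_i=y_ie^{y_i}/Z$, whenever $y_i\ge y_j$ we have $e^{y_i-y_j}\le\alpha_i/\alpha_j=O(1)$. As $Z\le\sum e^{y_i}$, it follows that $p_i=e^{y_i}/Z=\Theta(1)$ and $y_i=\Theta(\rho)$.

For each $i$, the distribution $\pi_y$ is a mixture in which, with probability $p_i$, the vector $\nu$ is $\be_i$ times a Poisson variable of mean $y_i$. So all eigenvalues of $\Sigma$ are $\Omega(\rho)$. Also, $\chi(\theta)=\E e^{\mathrm i\theta\cdot(\nu-\alpha)}$ satisfies $|\chi(\theta)|\le1-p_i+p_ie^{-y_i(1-\cos\theta_i)}$. Fix a small $c>0$. For $\theta\in[-\pi,\pi]^k$ with $|\theta|>c/(1+\rho)$, we get $|\chi(\theta)|^q\le e^{-\Omega(n/(1+\rho)^2)}$, which is smaller than every power of $n$.

For a large constant $B$, Poisson tail bounds show that the event $|\nu-\alpha|>B(1+\rho)$ contributes $O(\rho)$ to $\E|\nu-\alpha|^3$. Hence $\E|\theta\cdot(\nu-\alpha)|^3=O((1+\rho)|\theta|)\,\theta^T\Sigma\theta$. So for $|\theta|\le c/(1+\rho)$,
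\[
\log\chi(\theta)=-\tfrac12\theta^T\Sigma\theta\,\big(1+O((1+\rho)|\theta|)\big).
\]
In the formula $\Pr[X=\bn]=(2\pi)^{-k}\int_{[-\pi,\pi]^k}\chi^q$, substitute $u=(q\Sigma)^{1/2}\theta$. We have $|\theta|=O(|u|/\sqrt n)$ and $(1+\rho)/\sqrt n\to0$. Dominated convergence gives $\Pr[X=\bn]=(1+o(1))\det(2\pi q\Sigma)^{-1/2}$. Inserting the factor $2-2\cos(\theta\cdot z)=(\theta\cdot z)^2+O(|\theta|^4)$ into the integral gives (ii) in the same way.

For (i), it remains to check that $\det\Sigma=\Theta(\rho^k(1+\rho)^{k-1})$. We have $\Sigma=\mathrm{diag}(\alpha_i(1+y_i))-\alpha\alpha^T$. For bounded $\rho$, all eigenvalues are $\Theta(\rho)$. In general, since $\sum p_i=1+(k-1)/Z$,
\[
\det\Sigma=\prod_i\alpha_i(1+y_i)\cdot\Big(\sum_i\frac{p_i}{1+y_i}-\frac{k-1}Z\Big).
\]
For large $\rho$ the last factor is $\Theta(1/\rho)$, because $Z=e^{\Omega(\rho)}$.
\end{proof}

\begin{proof}[Proof of Inequality \ref{ineq:tau}]
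Let $x=e^{t-s}\in(0,1]$ and $r=\int_0^1x^u\,du$. Then $0<r\le(1+x)/2\le1$ by convexity, and $\tau(s,t)=e^{-s}/(1+rt)$. This gives $e^{-s-t}<\tau(s,t)<e^{-s}$, and $\tau(s,t)>\tau(s,s)$ for $t<s$. For the first inequality, it suffices to show that
\[
\log\big(1+x(1-e^{-t})\big)<\frac{xt}{1+t(1+x)/2}\qquad\text{for all }x\in(0,1],\ t>0.
\]
Fix $x$. Both sides vanish at $t=0$. Their derivatives in $t$ are $x/((1+x)e^t-x)$ and $x/(1+t(1+x)/2)^2$. The first is smaller, since
\[
(1+x)e^t-x>1+(1+x)t+\frac{1+x}2t^2\ge\Big(1+\frac{1+x}2t\Big)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bir} G. D. Birkhoff, A determinant formula for the number of ways of coloring a map, \emph{Ann. of Math.} 14 (1912).
\bibitem{Fue} M. M. Fuentes, The extremality of 2-partite Tur\'an graphs with respect to the number of colorings, arXiv:2201.00036.
\bibitem{HT} P. Harremo\"es and F. Tops\o e, Inequalities between entropy and index of coincidence derived from information diagrams, \emph{IEEE Trans. Inform. Theory} 47 (2001).
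\bibitem{Laz89} F. Lazebnik, On the greatest number of 2 and 3 colorings of a $(v,e)$-graph, \emph{J. Graph Theory} 13 (1989).
\bibitem{Laz91} F. Lazebnik, Some corollaries of a theorem of Whitney on the chromatic polynomial, \emph{Discrete Math.} 87 (1991).
\bibitem{Laz19} F. Lazebnik, The maximum number of colorings of graphs of given order and size: a survey, \emph{Discrete Math.} 342 (2019).
\bibitem{Lin} N. Linial, Legal coloring of graphs, \emph{Combinatorica} 6 (1986).
\bibitem{LPSS} H. Liu, O. Pikhurko, M. Sharifzadeh, and K. Staden, Stability from graph symmetrisation arguments with applications to inducibility, arXiv:2012.10731.
\bibitem{LiuPS} H. Liu, O. Pikhurko, and K. Staden, The exact minimum number of triangles in graphs with given order and size, \emph{Forum Math. Pi} 8 (2020).
\bibitem{LPS} P.-S. Loh, O. Pikhurko, and B. Sudakov, Maximizing the number of $q$-colorings, \emph{Proc. London Math. Soc.} 101 (2010), 655--696.
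\bibitem{LS} L. Lov\'asz and M. Simonovits, On the number of complete subgraphs of a graph II, in \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983.
\bibitem{MN} J. Ma and H. Naves, Maximizing proper colorings on graphs, \emph{J. Combin. Theory Ser. B} 115 (2015).
\bibitem{Nor} S. Norine, Tur\'an graphs and the number of colorings, \emph{SIAM J. Discrete Math.} 25 (2011).
\bibitem{PST} O. Pikhurko, J. Slia\v can, and K. Tyros, Strong forms of stability from flag algebra calculations, arXiv:1706.02612.
\bibitem{Raz} A. Razborov, On the minimal density of triangles in graphs, \emph{Combin. Probab. Comput.} 17 (2008).
\bibitem{Wil} H. Wilf, Backtrack: an $O(1)$ expected time algorithm for the graph coloring problem, \emph{Inform. Process. Lett.} 18 (1984).
\bibitem{Zyk} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949).
\bibitem{LSproof} \emph{A proof of the Lov\'asz--Simonovits conjecture}, preprint, arXiv:2612.39264.
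\end{thebibliography}

\end{document}
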